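\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2.7cm,right=2.7cm,top=2.4cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}{W^{s,p}_0(\Omega)}
\newcommand{\fpl}{(-\Delta)_p^s\,}
\newcommand{\dd}{{\rm d}_\Omega}
\newcommand{\ds}{{\rm d}_\Omega^s}
\newcommand{\cL}{{\mathcal L}}

\title[Fine boundary regularity: a short proof]{A short proof of fine boundary regularity for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

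\begin{document}

\begin{abstract}
Let $u$ solve the homogeneous Dirichlet problem for the $s$-fractional $p$-Laplacian in a bounded $C^{1,1}$ domain $\Omega$, with a bounded right hand side. Iannizzotto, Mosconi and Squassina ($p\ge 2$) and Iannizzotto and Mosconi ($1<p<2$) proved that $u/\ds$ is H\"older continuous in $\overline\Omega$, where $\dd$ is the distance from $\R^N\setminus\Omega$. We give one short proof for all $p>1$ and $s\in(0,1)$. It uses two explicit barriers, both estimated by an elementary inequality for monotone functions of one variable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Main result}
Let $p>1$, $s\in(0,1)$, and let $\Omega\subset\R^N$ be a bounded domain with $C^{1,1}$ boundary. For $f\in L^\infty(\Omega)$, the problem
\beq\label{dir}
\begin{cases}
\fpl u = f & \text{in $\Omega$} \\
u = 0 & \text{in $\R^N\setminus\Omega$}
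\end{cases}
\eeq
has exactly one weak solution $u\in\w$ (definitions are recalled in Section \ref{sec2}). The natural object at the boundary is the quotient of $u$ by the $s$-th power of
\[\dd(x)={\rm dist}(x,\R^N\setminus\Omega).\]
The purpose of this note is to give a simple proof of the following result, which is \cite[Theorem 1.1]{IM}.

\begin{theorem}\label{main}
Let $p>1$, $s\in(0,1)$, and let $\Omega\subset\R^N$ be a bounded domain with $C^{1,1}$ boundary. There exist $\alpha=\alpha(N,p,s)\in(0,s)$ and $C=C(N,p,s,\Omega)>0$ such that, if $f\in L^\infty(\Omega)$ and $u\in\w$ is the weak solution of \eqref{dir}, then $u/\ds$ extends to a function in $C^\alpha(\overline\Omega)$ and
\[\Big\|\frac{u}{\ds}\Big\|_{C^\alpha(\overline\Omega)} \le C\|f\|_{L^\infty(\Omega)}^\frac{1}{p-1}.\]
\end{theorem}

\noindent
The statement in \cite{IM} allows $\alpha$ to depend on $\Omega$; the proof below shows that it need not.

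\subsection{Related results}
For $p=2$, Theorem \ref{main} is due to Ros-Oton and Serra \cite{ROS}, who adapted Krylov's method \cite{K} to the fractional Laplacian. For general $p$, Iannizzotto, Mosconi and Squassina \cite{IMS} showed that $u$ is H\"older continuous, that $u/\ds$ is bounded, and that $(x_N)_+^s$ is a solution in a half-space. These three facts are the starting point of the known proofs, and they are the only results on $\fpl$ that our main argument takes for granted.
\vskip2pt
\noindent
The case $p\ge2$ of Theorem \ref{main} was obtained in \cite{IMS1}. The case $p<2$ was settled by different estimates in \cite{IM}, where the former case is quoted. Each of these papers proves separate lower and upper weak Harnack inequalities for $u/\ds$. The barriers come from boundary diffeomorphisms, from torsion functions of regularized subdomains, and from a double obstacle problem. The iteration then requires tail estimates of two different homogeneities, which for $p<2$ rest on the coarea formula, and the last step uses the sharp interior estimates of \cite{BLS,GL}. None of these tools, and no result of \cite{IMS1,IM}, is used here.
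\vskip2pt
\noindent
Applications of Theorem \ref{main} are surveyed in \cite{I}. More recently, the estimates of \cite{IMS1,IM} have served as an ingredient in the extension to unbounded reactions \cite{IM2}, and those of \cite{IMS1} in the boundary Harnack inequality of \cite{N}. We are not aware of another proof of the theorem for $p\neq2$.

\subsection{Sketch of the proof}
We keep the general plan of \cite{ROS,IMS1,IM}: the oscillation of $v=u/\ds$ decays along shrinking balls centered on $\partial\Omega$, because the values of $v$ in a ball far from the boundary are felt at the boundary through the kernel. Three observations shorten the argument.
\begin{itemize}[leftmargin=1cm]
\item[$(a)$] {\em One estimate gives all barriers.} To bound the operator on $g_+^s$ at a point $x$, we compare $g$ with its tangent affine function at $x$. The integrand is a monotone function of $g(y)$, and a shift of size $h$ changes the integral of a bounded monotone function by $O(h)$. This yields an error which is {\em linear} in the perturbation for every $p>1$, without differentiating $|t|^{p-2}t$ or $t_+^s$ (Lemma \ref{key}). The estimate also allows the perturbation to grow at infinity, so the tails become part of the barrier.
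\item[$(b)$] {\em A single one-sided bound suffices.} After normalizing the oscillation and possibly changing the sign of $u$, we have $v\ge m$ near the boundary and $v\ge m+1$ on half of an interior ball. We only need to deduce $v\ge m+\sigma$ in a smaller set, uniformly in $m\in\R$ (Proposition \ref{low}). Unless $m$ is close to $0$, a small perturbation of $m\ds$ is a suitable barrier.
\item[$(c)$] {\em A barrier need not vanish outside $\Omega$.} For $m$ close to $0$ we use one radial bump twice. Lowered so that its maximum is $0$, it may overlap $\partial\Omega$ freely, and it shows that $u\ge0$. Placed in interior tangent balls, it then gives $u\ge c\,\ds$.
\end{itemize}
Several ingredients are borrowed. The comparison with the tangent affine function is used for linear operators in \cite[Section 2]{ROS1}. The barriers $(1+\lambda\varphi)\ds$, their modification on a distant set, and the idea of fixing the sign of $u$ before applying a Hopf type barrier all come from \cite{IMS1,IM}. The one-dimensional integration in Lemma \ref{key} is related to the tail estimate in \cite[Section 5]{IM}. Combining a bump with distant mass is a standard nonlocal device, see \cite{S,ROS2} and \cite[Section 5]{IMS}, and high powers of $|x|$ are used to handle critical points in \cite{KKL}. What we add is Lemma \ref{key} for $p\ne 2$ and the reductions described above.

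\subsection{Plan of the paper}
Section \ref{sec2} contains the background and the barriers. The one-sided bound is proved in Section \ref{sec3}, and it is iterated in Section \ref{sec4}, where Theorem \ref{main} follows. Since \cite{IMS} is written for $N\ge2$, Appendix \ref{appa} derives the estimates quoted from it in the case $N=1$.
\vskip4pt
\noindent
{\bf Notations.} We write $U^c=\R^N\setminus U$, $D_r(x)=\Omega\cap B_r(x)$, and we drop the center when it is $0$. Further, $t_+=\max\{t,0\}$ and
\[J(t)=|t|^{p-2}t\quad(J(0)=0),\qquad q=(p-1)s,\qquad \beta=\frac{s}{2p}.\]
A constant is {\em universal} if it depends only on $N,p,s$. Unless otherwise stated, $c,C$ are positive universal constants, and $A\simeq B$ means $cB\le A\le CB$.

\section{Preliminaries}\label{sec2}

\subsection{Properties of the distance function}
We say that an open set $\Omega$ satisfies the {\em ball condition with radius $\rho$} if for every $\bar x\in\partial\Omega$ there is a unit vector $\nu$, the inner normal, such that
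\[B_\rho(\bar x+\rho\nu)\subset\Omega,\qquad B_\rho(\bar x-\rho\nu)\subset\Omega^c.\]
Every bounded $C^{1,1}$ domain satisfies it for some $\rho>0$ (see \cite[Lemma 3.5]{IMS}). If $\bar x\in\partial\Omega$ is a nearest point to $x\in\Omega$, then $B_{\dd(x)}(x)$ is tangent to the exterior ball at $\bar x$, so $x=\bar x+\dd(x)\nu$. The signed distance $\delta(y)=\dd(y)-{\rm dist}(y,\Omega)$ is $1$-Lipschitz and $\delta_+=\dd$.

\begin{lemma}\label{geo}
Let $\Omega$ satisfy the ball condition with radius $1/\kappa\ge4$, and let $x=\bar x+\dd(x)\nu\in\Omega$ be as above, with $\dd(x)\le1$. Then for all $z\in\R^N$
\[|\delta(x+z)-\delta(x)-\nu\cdot z|\le\min\{\kappa|z|^2,\,2|z|\}.\]
\end{lemma}
\begin{proof}
The bound $2|z|$ is clear. Let $x_\pm=\bar x\pm\nu/\kappa$. The signed distance increases with the set, so
\[\frac1\kappa-|y-x_+|\le\delta(y)\le|y-x_-|-\frac1\kappa\qquad(y\in\R^N),\]
with equalities at $y=x$. Now take $y=x+z$ and use
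\[|b+z|\le|b|+\frac{b}{|b|}\cdot z+\frac{|z|^2}{2|b|}\]
with $b=x-x_\pm$, for which $b/|b|=\mp\nu$ and $|b|\ge1/(2\kappa)$.
\end{proof}

\subsection{Functional setting}
Put $d\mu=|x-y|^{-N-ps}\,dx\,dy$. The space $\w$ consists of the functions $u\in L^p(\R^N)$ that vanish a.e.\ in $\Omega^c$ and satisfy $\iint|u(x)-u(y)|^p\,d\mu<\infty$. For such $u$ and an open set $D\subset\Omega$, the inequality $\fpl u\ge f$ in $D$ means that
\[\iint_{\R^N\times\R^N}J(u(x)-u(y))(\varphi(x)-\varphi(y))\,d\mu\ge\int_Df\varphi\,dx\]
for all nonnegative $\varphi\in W^{s,p}_0(D)$. The reverse inequality and the equation are understood likewise. We shall use the following basic estimates.

\begin{proposition}\label{ims}
{\rm\cite[Theorems 1.1, 4.4]{IMS}} Let $\Omega$ be a bounded $C^{1,1}$ domain, and let $u$ solve \eqref{dir} with $\|f\|_{L^\infty(\Omega)}\le1$. There exist a universal $\gamma\in(0,s]$ and $C_0=C_0(N,p,s,\Omega)\ge1$ such that
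\[|u|\le C_0\,\ds\ \text{ in $\R^N$},\qquad \|u\|_{C^\gamma(\overline\Omega)}\le C_0.\]
In particular, $u$ is continuous in $\R^N$.
\end{proposition}

\noindent
Barriers will be handled pointwise. Call a measurable $w:\R^N\to\R$ {\em admissible} if $|w(y)|/(1+|y|)^{s+\beta}$ is bounded. Since $(p-1)(s+\beta)<ps$, for such $w$ and $\eps>0$ the function
\[\cL_\eps w(x)=2\int_{B_\eps^c(x)}\frac{J(w(x)-w(y))}{|x-y|^{N+ps}}\,dy\]
is well defined and locally bounded. For $K\in\R$ we write $\cL w\le K$ in $D$ if
\[\limsup_{\eps\to0^+}\,\sup_Q\,\cL_\eps w\le K\quad\text{for every compact $Q\subset D$},\]
and $|\cL w|\le K$ if this holds for both $w$ and $-w$. Note that $\cL_\eps(mw+b)=J(m)\cL_\eps w$ for $m,b\in\R$. By \cite[Lemmas 3.1, 3.2]{IMS}, the half-space profile satisfies
\beq\label{half}
e(\eps):=\cL_\eps\big[(y_N)_+^s\big](e_N)\longrightarrow0\qquad\text{as $\eps\to0^+$.}
\eeq
We need the comparison principle in the following form. The proof is the usual one, see \cite[Lemma 9]{LL}.

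\begin{lemma}\label{wcp}
Let $D\subset\Omega$ be open, $u\in\w\cap C^0(\R^N)$, and let $W$ be admissible, continuous in $\overline D$, and locally Lipschitz in $D$. If, for some $K\in\R$,
\[\begin{cases}
\cL W\le K\le\fpl u & \text{in $D$}\\
W\le u & \text{in $D^c$,}
\end{cases}\]
then $W\le u$ in $\R^N$.
\end{lemma}
\begin{proof}
For $t>0$, the function $\varphi=(W-u-t)_+$ is continuous and compactly supported in $D$. It lies in $W^{s,p}_0(D)$, because $W$ is Lipschitz near its support. By the symmetry of $\mu$,
\begin{multline*}
\iint_{|x-y|>\eps}\big[J(W(x)-W(y))-J(u(x)-u(y))\big](\varphi(x)-\varphi(y))\,d\mu\\
=\int_D\varphi\,\cL_\eps W\,dx-\iint_{|x-y|>\eps}J(u(x)-u(y))(\varphi(x)-\varphi(y))\,d\mu.
\end{multline*}
By assumption, the upper limit of the right hand side as $\eps\to0^+$ is at most $0$. As $J$ is strictly increasing, the integrand on the left is positive wherever $\varphi(x)\ne\varphi(y)$, and it vanishes elsewhere. Thus $\varphi$ is constant, hence zero. Now let $t\to0^+$.
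\end{proof}

\subsection{Barriers}
The next lemma is the main tool of the paper.

\begin{lemma}\label{key}
Let $g:\R^N\to\R$ be measurable with at most linear growth, and continuous and positive in an open set $D$. Let $A,K>0$. Assume that for every $x\in D$ there are $\xi\in\R^N$ with $|\xi|\le A$ and a measurable $\omega:(0,\infty)\to(0,\infty)$ such that
\beq\label{key1}
|g(x+z)-g(x)-\xi\cdot z|\le\omega(r)\quad\text{whenever $|z|<r$,}
\eeq
\beq\label{key2}
\int_0^\infty\omega(r)\big(|\xi|r+\omega(r)\big)^{q-1}\frac{dr}{r^{1+ps}}\le K.
\eeq
Then $|\cL(g_+^s)|\le CK$ in $D$, with $C$ universal.
\end{lemma}
\begin{proof}
Fix $x\in D$ and set $\ell(y)=g(x)+\xi\cdot(y-x)$. If $\xi=0$, then $\cL_\eps(\ell_+^s)=0$. Otherwise, a rigid motion and a dilation give
\[\cL_\eps(\ell_+^s)(x)=\frac{|\xi|^{ps}}{g(x)^s}\,e\Big(\frac{\eps|\xi|}{g(x)}\Big).\]
By \eqref{half}, this tends to $0$ uniformly for $x$ in compact subsets of $D$. Next, the function
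\[F(t)=J\big((g(x)+t)_+^s-g(x)^s\big)\]
is nondecreasing and satisfies $|F(t)|\le|t|^q$. Setting $H(z)=|F(g(x+z)-g(x))-F(\xi\cdot z)|$, Fubini's theorem gives for every $\eps>0$
\beq\label{key3}
\begin{split}
\big|\cL_\eps(g_+^s)(x)-\cL_\eps(\ell_+^s)(x)\big|&\le2\int_{\R^N}\frac{H(z)}{|z|^{N+ps}}\,dz\\
&=2(N+ps)\int_0^\infty\Big(\int_{B_r}H\,dz\Big)\frac{dr}{r^{N+1+ps}}.
\end{split}
\eeq
Fix $r>0$ and write $h=\omega(r)$, $b=|\xi|r$. By \eqref{key1} and monotonicity,
\[H(z)\le F(\xi\cdot z+h)-F(\xi\cdot z-h)\qquad(z\in B_r).\]
Integrating over a cube circumscribed to $B_r$, with one side parallel to $\xi$, we get
\[\int_{B_r}H\,dz\le2^{N-1}r^NT,\qquad T=\int_{-1}^1\big[F(bt+h)-F(bt-h)\big]\,dt.\]
Clearly $T\le4(b+h)^q$. If $b>h$, cancellation gives the better bound
\[T=\frac1b\Big[\int_{b-h}^{b+h}F\,dt-\int_{-b-h}^{-b+h}F\,dt\Big]\le\frac{4h}{b}(b+h)^q.\]
In either case $T\le8h(b+h)^{q-1}$. By \eqref{key2}, the last term in \eqref{key3} is at most $CK$.
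\end{proof}

\noindent
Our first barrier is a radial bump with a flat top.

\begin{lemma}\label{bump}
Let $k=2+1/q$ and $\tau(y)=(1-|y|^k)_+^s$. Then $|\cL\tau|\le C$ in $B_1$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{key} to the Lipschitz function $g(y)=1-\min\{|y|,2\}^k$. For $x\in B_1$ let $\xi=\nabla g(x)$, so that $|\xi|=k|x|^{k-1}$. If $r\le1$, put $t=|x|+r\le2$. By Taylor's formula we may take $\omega(r)=Ct^{k-2}r^2$. Since $\max\{|x|,r\}\ge t/2$, we have $|\xi|r+\omega(r)\simeq t^{k-1}r$. Therefore
\[\omega(r)\big(|\xi|r+\omega(r)\big)^{q-1}\le Ct^{(k-1)q-1}r^{1+q}=Ct^qr^{1+q}\le Cr^{1+q}.\]
If $r>1$, we take $\omega(r)=Cr$, and the same quantity is at most $Cr^q$. As $ps-q=s$, the integral in \eqref{key2} is bounded by $C\int_0^\infty\min\{r,1\}\,r^{-1-s}\,dr<\infty$.
\end{proof}

\noindent
The second barrier is a perturbation of $\ds$, which is allowed to change sign far away.

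\begin{lemma}\label{bar}
There is a universal $\lambda_0\in(0,1/2)$ with the following property. Let $\Omega$ satisfy the ball condition with radius $1/\kappa\ge4$, let $0\in\partial\Omega$ and $\lambda\in(0,\lambda_0]$, and let $\phi:\R^N\to\R$ be measurable with
\[\|\phi\|_{C^2(B_2)}\le\lambda,\qquad|\phi(y)|\le\lambda|y|^\beta\ \text{ in $B_2^c$}.\]
Then $\big|\cL\big((1+\phi)\ds\big)\big|\le C(\lambda+\kappa^s)$ in $D_1$.
\end{lemma}
\begin{proof}
Recall that $\dd(y)\le|y|$. Truncating $\phi$ at the levels $\pm1/2$ affects only points of $B_2^c$. Hence, for $x\in D_1$, it changes $\cL_\eps((1+\phi)\ds)(x)$ by at most
\[C\int_{\{|\phi|>1/2\}}\frac{(|\phi(y)||y|^s)^{p-1}}{|y|^{N+ps}}\,dy\le C\int_{B_2^c}\frac{|\phi(y)|^p}{|y|^{N+s}}\,dy\le C\lambda^p\le C\lambda,\]
where we used $p\beta<s$. So we may assume $|\phi|\le1/2$. Then $(1+\phi)\ds=g_+^s$, where
\[g=\psi\delta,\qquad\psi=(1+\phi)^{1/s},\qquad|\psi-1|\le C|\phi|,\qquad\|\psi-1\|_{C^2(B_2)}\le C\lambda.\]
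Given $x\in D_1$, let $\nu$ be as in Lemma \ref{geo} and $\xi=\psi(x)\nu+\delta(x)\nabla\psi(x)$. If $\lambda_0$ is small, then $1/2\le|\xi|\le2$. We have
\begin{align*}
g(x+z)-g(x)-\xi\cdot z&=\psi(x+z)\big[\delta(x+z)-\delta(x)-\nu\cdot z\big]+\big[\psi(x+z)-\psi(x)\big]\nu\cdot z\\
&\quad+\delta(x)\big[\psi(x+z)-\psi(x)-\nabla\psi(x)\cdot z\big].
\end{align*}
Let $|z|<r$. The first term is controlled by Lemma \ref{geo}. The other two are bounded by $C\lambda r^2$ if $r\le1$, and by $Cr\min\{\lambda r^\beta,1\}$ if $r>1$. So \eqref{key1} holds with
\[\omega(r)=Cr\big(\min\{\kappa r,1\}+\min\{\lambda r,\lambda r^\beta,1\}\big).\]
In particular $|\xi|r+\omega(r)\simeq r$, and the integral in \eqref{key2} is at most
\[C\int_0^\infty\big(\min\{\kappa r,1\}+\lambda\min\{r,r^\beta\}\big)\frac{dr}{r^{1+s}}\le C(\kappa^s+\lambda),\]
since $\beta<s<1$. Lemma \ref{key} gives the conclusion.
\end{proof}

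\section{Lower bound}\label{sec3}

\noindent
In this section $\Omega$ is a bounded open set satisfying the ball condition with radius $1/\kappa$, and $0\in\partial\Omega$. Let $\nu_0$ be the inner normal at $0$ and $\tilde B=B_{1/2}(3\nu_0)$. If $\kappa\le1/4$, then $B_3(3\nu_0)\subset\Omega$, so that
\beq\label{ball}
\tilde B\subset D_4\setminus B_2,\qquad2\le\dd\le4\ \text{ in $\tilde B$}.
\eeq
In the following statement $m$ may have any sign and size.

\begin{proposition}\label{low}
There is a universal $\sigma\in(0,1/4]$ with the following property. Let $u\in\w\cap C^0(\R^N)$, $v=u/\ds$, $m\in\R$, and $\Lambda=1+|m|$. Assume that
\begin{enumerate}[label=$(\roman*)$,ref=$(\roman*)$]
\item\label{low1} $\Lambda\kappa^s\le\sigma$, and $\fpl u\ge-\sigma\Lambda^{p-2}$ in $D_1$;
\item\label{low2} $v\ge m$ in $D_4$, and $v(y)\ge m-\sigma|y|^\beta$ in $\Omega\setminus B_4$;
\item\label{low3} the set $E=\{y\in\tilde B:\,v(y)\ge m+1\}$ satisfies $|E|\ge|\tilde B|/2$.
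\end{enumerate}
Then $v\ge m+\sigma$ in $D_{1/16}$.
\end{proposition}
\begin{proof}
Note that \ref{low1} implies $\kappa\le1/4$. We shall fix universal constants $c_0$, $a$, $\sigma$, in this order.
\vskip4pt
\noindent
{\em Step 1: the gain from $E$.} We claim that there is a universal $c_0>0$ such that the following holds whenever $\sigma\le c_0$. If $D\subset D_1$ is open, and $w$ is admissible, continuous in $\overline D$, locally Lipschitz in $D$, and satisfies
\beq\label{gain}
\begin{cases}
\cL w\le c_0\Lambda^{p-2} & \text{in $D$}\\
|w-m\ds|\le1/4 & \text{in $B_4$}\\
w\le u & \text{in $D^c$,}
\end{cases}
\eeq
then $w\le u$ in $\R^N$.

Indeed, let $W=w+\frac12\chi_E$. In $E$ we have $W\le m\ds+3/4\le u$, so $W\le u$ in $D^c$. For $x\in D$ and $y\in E$ put $t=w(x)-w(y)$. By \eqref{ball} we have $2^s-1\le\ds(y)-\ds(x)\le4$, so the second line of \eqref{gain} gives $1+|t|\simeq\Lambda$. The function
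\[t\mapsto\frac{J(t)-J(t-1/2)}{(1+|t|)^{p-2}}\]
is continuous and positive in $\R$, and tends to $(p-1)/2$ at $\pm\infty$. Hence $J(t)-J(t-1/2)\ge c\Lambda^{p-2}$. Since $1<|x-y|<5$, assumption \ref{low3} yields a universal $c_0>0$ such that, for $\eps<1$,
\[\cL_\eps W(x)=\cL_\eps w(x)-2\int_E\frac{J(t)-J(t-1/2)}{|x-y|^{N+ps}}\,dy\le\cL_\eps w(x)-2c_0\Lambda^{p-2}.\]
Thus $\cL W\le-c_0\Lambda^{p-2}\le\fpl u$ in $D$, and Lemma \ref{wcp} proves the claim.
\vskip4pt
\noindent
{\em Step 2: $m$ close to $0$.} For $z\in B_{1/2}$ and $b\in\{0,1\}$, set
\[w_{z,b}(y)=\begin{cases}
\tau(8(y-z))-b & \text{if $y\in B_{1/4}(z)$}\\
-(1+|y|)^{s+\beta} & \text{otherwise.}
\end{cases}\]
Then $|w_{z,b}|\le25$ in $B_4$. Also, $\cL w_{z,b}\le C_1$ in $B_{1/8}(z)$ for a universal $C_1$. This follows from Lemma \ref{bump} by scaling, because $|x-y|\ge c(1+|y|)$ for $x\in B_{1/8}(z)$ and $y\notin B_{1/4}(z)$, so such points $y$ give a bounded contribution. Fix $a\in(0,1/200]$ with $C_1a^{p-1}\le c_0/2$, require $\sigma\le a/2$, and suppose that
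\[|m|\le a/2.\]
Then $\Lambda^{p-2}\ge1/2$, so $w=aw_{z,b}$ satisfies the first two lines of \eqref{gain} with $D=D_{1/8}(z)$. By \ref{low2} and $\dd(y)\le|y|$,
\[u\ge-a\ \text{ in $B_1$},\qquad u(y)\ge-a(1+|y|)^{s+\beta}\ \text{ in $\R^N$}.\]
In particular $w\le u$ outside $B_{1/4}(z)$, and the third line of \eqref{gain} has to be checked only in $B_{1/4}(z)\setminus D$.

First take $b=1$ and any $z\in D_{1/2}$. In $B_{1/4}(z)\setminus B_{1/8}(z)$ we have $w=-a\le u$, while in $B_{1/8}(z)\setminus\Omega$ we have $w\le0=u$. By Step 1, $u(z)\ge w(z)=0$. Therefore
\beq\label{pos}
u\ge0\quad\text{in $B_{1/2}$.}
\eeq
Now let $x=\bar x+\dd(x)\nu\in D_{1/16}$, and take $b=0$, $z=\bar x+\nu/8$. Then $D=B_{1/8}(z)\subset\Omega$. Moreover $|z|<3/16$, so $B_{1/4}(z)\subset B_{1/2}$, and \eqref{pos} gives $w=0\le u$ in $B_{1/4}(z)\setminus D$. By Step 1 again,
\[u(x)\ge w(x)=a\big(1-(1-8\dd(x))^k\big)^s\ge a\,\ds(x).\]
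Hence $v(x)\ge a\ge m+\sigma$.
\vskip4pt
\noindent
{\em Step 3: $m$ away from $0$.} Suppose now $|m|>a/2$, so that $|m|\simeq\Lambda$. Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$, and set
\[w(y)=\big(m+\sigma\eta(y)-\sigma|y|^\beta\chi_{B_4^c}(y)\big)\ds(y).\]
With $D=D_1$, the second line of \eqref{gain} is obvious and the third follows from \ref{low2}. We may write $w=m(1+\phi)\ds$, where $\phi$ satisfies the bounds of Lemma \ref{bar} with $\lambda=C\sigma/|m|$. If $\sigma$ is small, then $\lambda\le2C\sigma/a\le\lambda_0$. By Lemma \ref{bar} and \ref{low1},
\[\cL w\le C|m|^{p-1}\Big(\frac{\sigma}{|m|}+\kappa^s\Big)\le C\sigma|m|^{p-2}\le C\sigma\Lambda^{p-2}\quad\text{in $D_1$.}\]
So the first line of \eqref{gain} also holds for a small universal $\sigma$. By Step 1 we have $w\le u$, which gives $v\ge m+\sigma$ in $D_{1/2}$.
\end{proof}

\section{Oscillation estimate and conclusion}\label{sec4}

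\noindent
From now on, $\Omega$ is as in Theorem \ref{main} and satisfies the ball condition with radius $\rho\le1$. With $\sigma$ given by Proposition \ref{low}, we define the universal exponent
\[\alpha_0=\frac{\sigma\beta}{32}.\]

\begin{proposition}\label{osc}
Let $u$ solve \eqref{dir} with $\|f\|_{L^\infty(\Omega)}\le1$, and let $v=u/\ds$. There is $C=C(N,p,s,\Omega)$ such that for all $x_0\in\partial\Omega$ and $r>0$
\[\underset{D_r(x_0)}{\rm osc}\,v\le Cr^{\alpha_0}.\]
\end{proposition}
\begin{proof}
We may assume $x_0=0$. Let $C_0$ be as in Proposition \ref{ims}, define $r_0$ by $2(r_0/\rho)^s=\sigma$, and set
\[r_n=64^{-n}r_0,\qquad h_n=64^{-n\alpha_0}C_0.\]
It suffices to find closed intervals $I_0\supset I_1\supset\ldots$ with
\beq\label{ind}
|I_n|=2h_n,\qquad v(D_{r_n})\subset I_n.
\eeq
Indeed, the oscillation in $D_r$ is then at most $2h_n\le2C_0(64r/r_0)^{\alpha_0}$ for $r_{n+1}<r\le r_n$, and it is at most $2C_0$ for $r>r_0$.

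We start from $I_0=[-C_0,C_0]$, which contains all of $v(\Omega)$. Suppose that $I_0,\ldots,I_n$ are given, and write $I_n=[mh_n,(m+2)h_n]$. Let $R=r_n/4$ and
\[\hat\Omega=\frac{\Omega}{R},\qquad\hat u(y)=\frac{u(Ry)}{h_nR^s},\qquad\hat v(y)=\frac{\hat u(y)}{{\rm d}_{\hat\Omega}^s(y)}=\frac{v(Ry)}{h_n}.\]
We check the assumptions of Proposition \ref{low} for $\hat u$ in $\hat\Omega$, with $\kappa=R/\rho$. Replacing $u$ and all the $I_j$ by $-u$ and $-I_j$ if necessary, we may assume that $\hat v\ge m+1$ on at least half of $\tilde B$. This is \ref{low3}.

By scaling, $|\fpl\hat u|\le R^sh_n^{1-p}$ in $\hat\Omega$. Since $I_n\subset I_0$, we have $\Lambda=1+|m|\le2\cdot64^{n\alpha_0}$. Using $\Lambda^{2-p}\le\Lambda$, $C_0\ge1$ and $p\alpha_0<s$, we get
\[\Lambda^{2-p}R^sh_n^{1-p}\le2r_0^s\,64^{n(p\alpha_0-s)}\le\sigma,\qquad\Lambda\kappa^s\le2\Big(\frac{r_0}{\rho}\Big)^s64^{n(\alpha_0-s)}\le\sigma.\]
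This is \ref{low1}.

As for \ref{low2}, we have $\hat v\ge m$ in $\hat\Omega\cap B_4$ by \eqref{ind}. For $y\in\hat\Omega\setminus B_4$, let $j\le n$ be the largest index with $v(Ry)\in I_j$. If $j=n$, then $\hat v(y)\ge m$. If $j<n$, then \eqref{ind} forces $R|y|\ge r_{j+1}$, that is, $64^{n-j}\le16|y|$. Since $I_n\subset I_j$,
\[m-\hat v(y)\le\frac{|I_j|-|I_n|}{h_n}\le2\big((16|y|)^{\alpha_0}-1\big)\le\frac{2\alpha_0}{\beta}(16|y|)^\beta\le\sigma|y|^\beta.\]
Here we used the concavity inequality $t^\theta-1\le\theta(t-1)$ with $\theta=\alpha_0/\beta$ and $t=(16|y|)^\beta$.

Proposition \ref{low} now gives $\hat v\ge m+\sigma$ in $\hat\Omega\cap B_{1/16}$. As $R/16=r_{n+1}$, the set $v(D_{r_{n+1}})$ lies in a subinterval of $I_n$ of length $(2-\sigma)h_n$. This length is at most $2h_{n+1}$, because $64^{-\alpha_0}\ge1-5\alpha_0\ge1-\sigma/2$. So we can choose $I_{n+1}\subset I_n$ satisfying \eqref{ind}.
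\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f=0$, then $u=0$. Otherwise, by homogeneity we may assume $\|f\|_{L^\infty(\Omega)}=1$. In this proof $C$ may depend on $\Omega$. Let $v=u/\ds$, take $\gamma$ from Proposition \ref{ims}, and set
\[\theta=\frac{\gamma}{s+\alpha_0}\in(0,1),\qquad\alpha=\theta\alpha_0=\gamma-\theta s\in(0,s).\]
Since $|v|\le C_0$, it is enough to prove $|v(x)-v(y)|\le Ct^\alpha$ for $x,y\in\Omega$ with $t=|x-y|\in(0,1]$. There are two cases.
\begin{itemize}[leftmargin=1cm]
\item[$(a)$] If $\dd(x)\le t^\theta$, let $\bar x\in\partial\Omega$ be a nearest point to $x$. Then $x,y\in D_{3t^\theta}(\bar x)$, and Proposition \ref{osc} gives $|v(x)-v(y)|\le Ct^{\theta\alpha_0}=Ct^\alpha$.
\item[$(b)$] If $\dd(x)>t^\theta$, Proposition \ref{ims} gives
\[|v(x)-v(y)|\le\frac{|u(x)-u(y)|+|v(y)|\,|\ds(x)-\ds(y)|}{\ds(x)}\le C_0\,\frac{t^\gamma+t^s}{t^{\theta s}}\le2C_0t^\alpha.\]
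\end{itemize}
Hence $v$ extends to $\overline\Omega$ with $\|v\|_{C^\alpha(\overline\Omega)}\le C$.
\end{proof}

\appendix

\section{Proposition \ref{ims} in dimension one}\label{appa}

\noindent
All the arguments above hold for $N\ge1$, and \eqref{half} for $N=1$ is \cite[Lemma 3.1]{IMS}. It remains to check Proposition \ref{ims} for $\Omega=(0,l)\subset\R$. Here constants may depend on $l$.

By the same lemma, $x_+^s$ belongs to $W^{s,p}_{\rm loc}(\R)$ and is a weak solution of the homogeneous equation in $(0,\infty)$. So $w(x)=\min\{x_+,2l\}^s$ satisfies, weakly in $\Omega$,
\[\fpl w(x)=2\int_{2l}^\infty\frac{J(x^s-(2l)^s)-J(x^s-y^s)}{(y-x)^{1+ps}}\,dy\ge c>0.\]
Testing with $(\pm u-Cw)_+$ for large $C$ gives $|u|\le Cw$. By reflection, $|u|\le C\ds$.

Next, $U(x_1,x_2)=u(x_1)$ is bounded and lies in $W^{s,p}_{\rm loc}(\R^2)$. Integrating the kernel in the second variable shows that $|\fpl U|\le C$ weakly in $\Omega\times\R$. The interior estimate of \cite[Section 5]{IMS} states that a bounded function with $|\fpl U|\le K$ weakly in a ball $B_{2r}$ satisfies
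\[[U]_{C^{\gamma'}(B_r)}\le Cr^{-\gamma'}\big(\|U\|_{L^\infty(\R^2)}+(Kr^{ps})^\frac{1}{p-1}\big)\]
for a universal $\gamma'\in(0,1)$. Let $x,y\in\Omega$ and $t=|x-y|<1/4$. If $\dd(x)\ge\sqrt t$, we apply this with $r=\dd(x)/2>t$ and find $|u(x)-u(y)|\le Ct^{\gamma'/2}$. Otherwise $\dd(x),\dd(y)\le2\sqrt t$, and $|u(x)-u(y)|\le Ct^{s/2}$. Thus Proposition \ref{ims} holds with $\gamma=\min\{\gamma',s\}/2$.

\begin{thebibliography}{99}

\bibitem{BLS}
{\sc L.\ Brasco, E.\ Lindgren, A.\ Schikorra}, Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case, {\em Adv. Math.} {\bf 338} (2018), 782--846.

\bibitem{GL}
{\sc P.\ Garain, E.\ Lindgren}, Higher H\"older regularity for the fractional $p$-Laplace equation in the subquadratic case, {\em Math. Ann.} {\bf 390} (2024), 5753--5792.

\bibitem{I}
{\sc A.\ Iannizzotto}, A survey on boundary regularity for the fractional $p$-Laplacian and its applications, arXiv:2411.03159.

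\bibitem{IM}
{\sc A.\ Iannizzotto, S.\ Mosconi}, Fine boundary regularity for the singular fractional $p$-Laplacian, {\em J. Differential Equations} {\bf 412} (2024), 322--379; arXiv:2402.02448.

\bibitem{IM2}
{\sc A.\ Iannizzotto, S.\ Mosconi}, On boundary regularity for the fractional $p$-Laplacian with unbounded reactions, arXiv:2607.28436.

\bibitem{IMS}
{\sc A.\ Iannizzotto, S.\ Mosconi, M.\ Squassina}, Global H\"older regularity for the fractional $p$-Laplacian, {\em Rev. Mat. Iberoam.} {\bf 32} (2016), 1353--1392.

\bibitem{IMS1}
{\sc A.\ Iannizzotto, S.\ Mosconi, M.\ Squassina}, Fine boundary regularity for the degenerate fractional $p$-Laplacian, {\em J. Funct. Anal.} {\bf 279} (2020), 108659.

\bibitem{KKL}
{\sc J.\ Korvenp\"a\"a, T.\ Kuusi, E.\ Lindgren}, Equivalence of solutions to fractional $p$-Laplace type equations, {\em J. Math. Pures Appl.} {\bf 132} (2019), 1--26.

\bibitem{K}
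{\sc N.V.\ Krylov}, Boundedly inhomogeneous elliptic and parabolic equations in a domain, {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 47} (1983), 75--108.

\bibitem{LL}
{\sc E.\ Lindgren, P.\ Lindqvist}, Fractional eigenvalues, {\em Calc. Var. Partial Differential Equations} {\bf 49} (2014), 795--826.

\bibitem{N}
{\sc K.\ Nystr\"om}, Boundary Harnack inequalities for the fractional $p$-Laplacian in Reifenberg flat domains, arXiv:2610.21689.

\bibitem{ROS}
{\sc X.\ Ros-Oton, J.\ Serra}, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, {\em J. Math. Pures Appl.} {\bf 101} (2014), 275--302.

\bibitem{ROS1}
{\sc X.\ Ros-Oton, J.\ Serra}, Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains, {\em Ann. Mat. Pura Appl.} {\bf 196} (2017), 1637--1668.

\bibitem{ROS2}
{\sc X.\ Ros-Oton, J.\ Serra}, The boundary Harnack principle for nonlocal elliptic operators in non-divergence form, {\em Potential Anal.} {\bf 51} (2019), 315--331.

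\bibitem{S}
{\sc L.\ Silvestre}, H\"older estimates for solutions of integro-differential equations like the fractional Laplace, {\em Indiana Univ. Math. J.} {\bf 55} (2006), 1155--1174.

\end{thebibliography}

\end{document}
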